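\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\oL}{\overline{L}}
\newcommand{\zero}{\operatorname{div}}

\begin{document}

\title[The continuity of Deligne's pairing by averaging]
{The continuity of Deligne's pairing by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite[\S1.2]{Zh}, S.~Zhang raised the question whether the metric of
Deligne's pairing, which is defined one fiber at a time, varies continuously.
Moriwaki \cite{Mo} proved that it does. This note gives a short proof of his
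theorem in its original generality.

\begin{MainTheorem}
\label{thm:A}
Let $X$ and $S$ be algebraic varieties over $\CC$, and $f : X \to S$ a flat
projective morphism of relative dimension $n$. For any
$C^{\infty}$-hermitian line bundles $\oL_0, \ldots, \oL_n$ on $X$, Deligne's
pairing $\langle \oL_0, \ldots, \oL_n \rangle(X/S)$ has a continuous metric.
\end{MainTheorem}

There is no condition on the singularities of $X$, of $S$ or of the fibers,
and $C^{\infty}$ has the weak meaning used in \cite{Mo}, recalled in
\S\ref{sec:pairing}.

The proof in \cite{Mo} has two analytic inputs. Zhang's theorems on Chow
sections \cite{Zh} handle Fubini--Study metrics, and the theorem of Stoll
\cite{St} and King \cite{Ki} on fiber integrals handles a change of metric.
The latter becomes applicable after resolution of singularities and Raynaud's
flattening. A later treatment by Yuan and Zhang \cite[\S4.2.2]{YZ}, extended
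to equidimensional morphisms by Li \cite{Li}, follows Elkik's induction on $n$
\cite{E2} and also relies on known continuity theorems for fiber integrals.

Our proof uses no such theorem, no Chow sections and no flattening. It needs
only a \emph{bound} for the mass of
$c_1(\oL_0) \wedge \cdots \wedge c_1(\oL_{n-1})$ on general fibers, which is
read off from a resolution of $X$. The formula defining the metric is the sum
of a term of relative dimension $n-1$ and a fiber integral of
$\log \Vert l \Vert$, where $l$ is a section of $L_n$. For a Fubini--Study
metric, the average of $\log \Vert l \Vert$ over $l$ is constant on $X$, so
averaging the formula removes the fiber integral. The Stone--Weierstrass
theorem then gives all other metrics on $L_n$. The metrics of
$L_0, \ldots, L_{n-1}$ are never changed.

The continuity of the fiber integral comes out as a by-product. For
$C^{\infty}$-functions, the following is \cite[Theorem~2.1]{Mo}.

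\begin{MainTheorem}
\label{thm:B}
In the situation of Theorem~\ref{thm:A}, the function
\[
 s \longmapsto \int_{X_s} \phi \, c_1(\oL_0) \wedge \cdots \wedge c_1(\oL_{n-1})
\]
is continuous on $S(\CC)$ for every continuous function $\phi$ on $X(\CC)$.
\end{MainTheorem}

The individual devices have earlier sources. Comparison with a Fubini--Study
metric is taken from \cite{Mo}, and universal divisors appear in Elkik's
construction of the pairing \cite{E1}. Averaging $\log \Vert l \Vert$ is the
classical method behind Crofton's formula and the comparison of heights with
Chow forms (see \cite{BGS}). Testing measures against logarithms of ratios of
Fubini--Study or model metrics is standard in non-archimedean geometry
\cite{Gu}, \cite{BE}, and is applied to families of measures in \cite{Fa} and
\cite{PS}. What we add is the truncated average inside the induction
(Step~1 of \S\ref{sec:proof}), which allows these devices to replace both
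analytic inputs.

\section{Deligne's pairing and its metric}
\label{sec:pairing}

We fix notation and recall the definition of the metric.
A variety is an integral separated scheme of finite type over $\CC$.
Topological terms without the prefix ``Zariski'' refer to the classical
topology on complex points. Continuous functions are real-valued.

As in \cite{Mo}, a continuous function or hermitian metric on a variety $X$ is
called $C^{\infty}$ when its pull-back by every holomorphic map from a complex
manifold is smooth. This property is stable under pull-back by morphisms. For
a $C^{\infty}$-function $\phi$, let $\overline{\OO}(\phi)$ be $\OO_X$ with the
metric $\Vert 1 \Vert = \exp(\phi)$. If global sections $t_1, \ldots, t_r$
generate a line bundle $L$, the formula
\[
 \Vert l \Vert = \frac{|l|}{\sqrt{|t_1|^2 + \cdots + |t_r|^2}},
\]
read in any local trivialization, defines a $C^{\infty}$-metric on $L$. We call
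any such metric a \emph{Fubini--Study metric}.

Let $f : X \to S$ and $\oL_0, \ldots, \oL_{n-1}$ be as in Theorem~\ref{thm:A},
and put $\alpha = \bigwedge_{i=0}^{n-1} c_1(\oL_i)$, with $\alpha = 1$ if
$n = 0$. Each fiber $X_s$ has pure dimension $n$. If $\sum_W m_W W$ is its
cycle, then
\[
 \int \phi \, d\nu_s = \int_{X_s} \phi \, \alpha
 = \sum_W m_W \int_{W_{\mathrm{reg}}} \phi \, \alpha
\]
defines a signed measure $\nu_s$ on $X$ carried by $X_s$. Its total variation
$|\nu_s|$ is finite, because $\alpha$ becomes a smooth form on a resolution of
each $W$.

We say that a section $l$ of a line bundle on $X$ is \emph{regular on $X_s$} if
it vanishes at no associated point of $X_s$. Since $f$ is flat and proper, the
set of such $s$ is Zariski open, and $\zero(l)$ is flat over this set
\cite[11.3.8]{EGA}.

For a $C^{\infty}$-hermitian line bundle $\oL$ on $X$, we write
\[
 D(\oL) = \langle \oL_0, \ldots, \oL_{n-1}, \oL \rangle(X/S).
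\]
This is a line bundle on $S$ with a norm on each fiber. We use only its two
formal properties (D1), (D2) and the inductive definition (D3) of the norm; see
\cite{De}, \cite{E1}, \cite{E2} and \cite[\S1.1--\S1.2]{Zh}.

\begin{enumerate}
\item[(D1)]
There is an isometry $D(\oL \otimes \oL') \simeq D(\oL) \otimes D(\oL')$.

\item[(D2)]
The pairing and its norms commute with base change.

\item[(D3)]
Let $l$ be a section of $L$ that is regular on every fiber, and put
$Y = \zero(l)$. There is a canonical isomorphism of line bundles
\[
 D(L) \simeq \langle L_0|_Y, \ldots, L_{n-1}|_Y \rangle(Y/S).
\]
If it takes a local basis $e$ to $e_Y$, then
\[
 \log \Vert e \Vert(s) = \log \Vert e_Y \Vert(s)
 + \int \log \Vert l \Vert \, d\nu_s .
\]
When $Y$ is empty, the pairing for $Y/S$ means $\OO_S$ with
$\Vert 1 \Vert = 1$.
\end{enumerate}

The assertions about norms concern one fiber at a time and say nothing about
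the dependence on $s$. We need (D3) only when $Y$ is a variety or is empty.
For $n = 0$ it is always empty, and (D3) defines the usual metric on the norm
of $L$. Taking $\oL = \overline{\OO}(\phi)$ and $l = 1$ in (D3), we see that
$D(\overline{\OO}(\phi))$ has a basis $e$ with
\begin{equation}
\label{eqn:change}
 \log \Vert e \Vert(s) = \int \phi \, d\nu_s .
\end{equation}

\section{The boundedness of the fiber integral}
\label{sec:bound}

In this section we bound $|\nu_s|$ for general $s$, and check that general
points suffice for testing continuity.

\begin{Lemma}
\label{lem:mass}
Assume that $S$ is affine. There is a non-empty Zariski open set
$S^{\circ} \subseteq S$ such that $|\nu_s|$ is bounded on $K \cap S^{\circ}$ for
every compact set $K \subseteq S$.
\end{Lemma}

\begin{proof}
By \cite{Hi}, there is a projective birational morphism $\mu : X' \to X$ with
$X'$ a non-singular quasi-projective variety. Put $g = f \circ \mu$, and let
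$U \subseteq X$ be a non-empty Zariski open set over which $\mu$ is an
isomorphism. Choose $S^{\circ}$ so that, over $S^{\circ}$, the morphism $g$ is
smooth and the fibers of $X \setminus U$ have dimension less than $n$. This is
possible by generic smoothness \cite[III.10.7]{Ha} and the inequality
$\dim (X \setminus U) < \dim S + n$. For $s \in S^{\circ}$, the scheme
$U \cap X_s$ is dense in $X_s$ and isomorphic to an open subscheme of the smooth
fiber $X'_s$. In particular, all multiplicities of $X_s$ are $1$.

Let $\omega$ be the Fubini--Study form of a projective embedding of $X'$. On
complex $n$-planes tangent to $X'$, the ratio $\mu^*\alpha / \omega^n$ is a
continuous function. Its absolute value is therefore at most some constant $c$
over the compact set $g^{-1}(K)$. For $s \in K \cap S^{\circ}$ we get
\[
 |\nu_s| \leq \int_{X'_s} |\mu^*\alpha| \leq c \int_{X'_s} \omega^n
 = c \deg (X'_s).
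\]
This degree is independent of $s \in S^{\circ}$ by flatness
\cite[III.9.9]{Ha}.
\end{proof}

\begin{Lemma}
\label{lem:dense}
Let $S^{\circ}$ be a dense subset of a metric space $S$. A function
$F : S \to \RR$ is continuous provided that $F(s_k) \to F(s_0)$ whenever a
sequence $s_1, s_2, \ldots$ in $S^{\circ}$ converges to a point $s_0 \in S$.
\end{Lemma}

\begin{proof}
Let $y_k \to s_0$ in $S$. The hypothesis at $y_k$ gives $s_k \in S^{\circ}$
within distance $1/k$ of $y_k$ such that $|F(s_k) - F(y_k)| < 1/k$. Then
$s_k \to s_0$, so $\lim F(y_k) = \lim F(s_k) = F(s_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}
\label{sec:proof}

We argue by induction on $n$. If $n \geq 1$, we assume the theorem in relative
dimension $n-1$, over every base. If $n = 0$, we assume nothing.

After shrinking $S$, we may suppose that $S$ is affine and $D(L_n)$ is trivial.
Then $X$ is quasi-projective. Take $S^{\circ}$ as in Lemma~\ref{lem:mass}; it is
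dense in $S$. Fix a point $s_0 \in S$ and a sequence $s_1, s_2, \ldots$ in
$S^{\circ}$ converging to $s_0$. The set $K = \{ s_0, s_1, s_2, \ldots \}$ is
compact and $|\nu_{s_0}|$ is finite, so
\begin{equation}
\label{eqn:mass}
 M = \sup_{k \geq 0} |\nu_{s_k}| < \infty .
\end{equation}

Call a $C^{\infty}$-hermitian line bundle $\oL$ on $X$ \emph{good} if
\[
 \lim_{k \to \infty} \log \Vert e \Vert(s_k) = \log \Vert e \Vert(s_0)
\]
for one, and hence for every, local basis $e$ of $D(\oL)$ at $s_0$. By (D1), if
$\oL$ and $\oL'$ are good, so are $\oL \otimes \oL'$ and
$\oL \otimes (\oL')^{-1}$. By Lemma~\ref{lem:dense}, it suffices to show that
every $\oL$ is good. This takes three steps.

\bigskip
{\bf Step 1.}\quad
\emph{A line bundle $\oL$ with a Fubini--Study metric is good.}

\medskip
Let $t_1, \ldots, t_r$ define the metric, and put $l_a = \sum_j a_j t_j$ for
$a \in \CC^r$. Choose a basis $e$ of $D(L)$ on a Zariski open neighborhood $V$
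of $s_0$, and put $F = \log \Vert e \Vert$. Consider
\[
 T = \{ (s, a) \in V \times \CC^r \mid \text{$l_a$ is regular on $X_s$} \}.
\]
We regard $(x, a) \mapsto l_a(x)$ as a section of the pull-back of $L$ to
$X \times \CC^r$. As recalled in \S\ref{sec:pairing}, $T$ is Zariski open, and
the zero scheme $Y \subseteq X \times_S T$ of this section is flat and
projective over $T$. The fact that the $t_j$ generate $L$ has two consequences.

First, $\Omega = \{ a \in \CC^r \mid (s_0, a) \in T \}$ is the complement of
finitely many proper linear subspaces, one for each associated point of
$X_{s_0}$.

Second, the kernel of $\OO_X^{\oplus r} \to L$ is a vector bundle on $X$, and
$Y$ is an open subscheme of its total space. Hence $Y$ is either empty or a
variety of relative dimension $n-1$ over $T$.

Applying (D2) and (D3) over $T$, we obtain
\begin{equation}
\label{eqn:induction}
 F(s) = G(s, a) + \int \log \Vert l_a \Vert \, d\nu_s
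 \qquad \text{for $(s, a) \in T$},
\end{equation}
where $G = \log \Vert e_Y \Vert$. The function $G$ is continuous on $T$. This
is clear if $Y$ is empty, and otherwise it is the induction hypothesis.

We now average \eqref{eqn:induction} over $a$. Let $\gamma$ be the probability
measure on $\CC^r$ with density $(\lambda/\pi)^r \exp(-\lambda |a|^2)$. By
scaling, we can choose $\lambda > 0$ so that $\int \log |a_1| \, d\gamma = 0$.
Let $C < \infty$ be the $L^2(\gamma)$-norm of $\log |a_1|$. For each $x \in X$
there is a unit vector $u \in \CC^r$ with
$\Vert l_a \Vert(x) = |\sum_j a_j u_j|$ for all $a$. Since $\gamma$ is unitarily
invariant,
\[
 \int_{\CC^r} \log \Vert l_a \Vert(x) \, d\gamma(a) = 0,
 \qquad
 \int_{\CC^r} \bigl( \log \Vert l_a \Vert(x) \bigr)^2 \, d\gamma(a) = C^2 .
\]
Let $0 < \varepsilon < 1$. As $\gamma(\Omega) = 1$, there is a compact set
$E \subseteq \Omega$ with $\gamma(E) \geq 1 - \varepsilon$. The Cauchy--Schwarz
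inequality gives, for every $x \in X$,
\begin{equation}
\label{eqn:small}
 \left| \int_E \log \Vert l_a \Vert(x) \, d\gamma(a) \right|
 = \left| \int_{\CC^r \setminus E} \log \Vert l_a \Vert(x) \, d\gamma(a) \right|
 \leq C \sqrt{\varepsilon}.
\end{equation}

Because $T$ is open and $E$ is compact, $\{ s_k \} \times E \subseteq T$ for
$k = 0$ and for all large $k$. For these $k$, integrate \eqref{eqn:induction}
over $E$. Fubini's theorem applies, since
$\int \bigl| \log \Vert l_a \Vert(x) \bigr| \, d\gamma(a) \leq C$ for all $x$.
Thus \eqref{eqn:mass} and \eqref{eqn:small} yield
\[
 \left| \gamma(E) F(s_k) - \int_E G(s_k, a) \, d\gamma(a) \right|
 \leq M C \sqrt{\varepsilon}.
\]
By the continuity of $G$, we have $G(s_k, a) \to G(s_0, a)$ uniformly for
$a \in E$. Therefore
\[
 \limsup_{k \to \infty} |F(s_k) - F(s_0)|
 \leq \frac{2 M C \sqrt{\varepsilon}}{1 - \varepsilon}.
\]
Letting $\varepsilon \to 0$ shows that $\oL$ is good.

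\bigskip
{\bf Step 2.}\quad
\emph{For every continuous function $\phi$ on $X$,}
\begin{equation}
\label{eqn:weak}
 \lim_{k \to \infty} \int \phi \, d\nu_{s_k} = \int \phi \, d\nu_{s_0}.
\end{equation}

\medskip
The continuous functions satisfying \eqref{eqn:weak} form a vector space
$\mathcal{V}$. By \eqref{eqn:mass}, it is closed under uniform convergence on
the compact set $f^{-1}(K)$. If $\Vert \cdot \Vert$ and
$\exp(\psi) \Vert \cdot \Vert$ are two Fubini--Study metrics on the same line
bundle, then $\overline{\OO}(\psi)$ is good by Step~1, so
$\psi \in \mathcal{V}$ by \eqref{eqn:change}.

Embed $X$ in $\PP^N$, with homogeneous coordinates $z = (z_0, \ldots, z_N)$.
Let $\mathcal{A}$ be the set of functions on $\PP^N$ of the form
\[
 \phi = \frac{P}{|z|^{2m}}, \qquad
 P = \sum_{|I| = |J| = m} p_{IJ} \, z^I \bar{z}^J,
\]
where $m \geq 1$ and $(p_{IJ})$ is a hermitian matrix. This is a real algebra
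containing the constants. It separates points, as it contains $|h|^2/|z|^2$ for
every linear form $h$. By the Stone--Weierstrass theorem, its restriction to
$f^{-1}(K)$ is dense in the space of continuous functions on $f^{-1}(K)$. So we
may assume that $\phi = P/|z|^{2m} \in \mathcal{A}$.

The matrix of $|z|^{2m}$ is diagonal with positive entries. Hence the matrix of
$|z|^{2m} + \delta P$ is also positive definite for small $\delta > 0$. Each of
these two polynomials can thus be written as $\sum_j |t_j|^2$ for some basis
$(t_j)$ of the forms of degree $m$. They define two Fubini--Study metrics on
$\OO_X(m)$ whose ratio is $(1 + \delta \phi)^{1/2}$. It follows that
\[
 \delta^{-1} \log (1 + \delta \phi) \in \mathcal{V}.
\]
These functions converge uniformly to $\phi$ as $\delta \to 0$, so
$\phi \in \mathcal{V}$.

\bigskip
{\bf Step 3.}\quad
\emph{Every $C^{\infty}$-hermitian line bundle $\oL$ is good.}

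\medskip
Since $X$ is quasi-projective, $L \simeq A \otimes B^{-1}$ for very ample line
bundles $A$ and $B$. Give them Fubini--Study metrics. Then
\[
 \oL \simeq \overline{A} \otimes \overline{B}^{-1} \otimes \overline{\OO}(\phi)
\]
for some $C^{\infty}$-function $\phi$. Here $\overline{A}$ and $\overline{B}$
are good by Step~1, and $\overline{\OO}(\phi)$ is good by Step~2 and
\eqref{eqn:change}. Hence $\oL$ is good, and the induction is complete.
\qed

\section{Proof of Theorem~\ref{thm:B}}

We may shrink $S$ as in \S\ref{sec:proof}. Now that Theorem~\ref{thm:A} is
proved, Step~2 is valid for every $n$. It says that
$s \mapsto \int \phi \, d\nu_s$ satisfies the hypothesis of
Lemma~\ref{lem:dense}, so this function is continuous.
\qed

\end{document}
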